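\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The optimal order in a multiplier theorem of Kislyakov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We find the optimal order of the constant in Kislyakov's multiplier theorem for
the polydisc algebra, and in its $\ell_p$-variants due to Defant, Masty{\l}o and
P\'erez Hern\'andez, for all degrees up to a double exponential in the number of
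variables. In particular, a conjecture of these authors holds only at the two
endpoints of its range, and we obtain the correct exponent in between. We also
strengthen their theorem for compact abelian groups: for lattice norms no cotype
assumption is needed, and the embedding into $\ell_\infty^N$ can be replaced by
a weaker property. For functions of degree at most $d$ on $\{-1,1\}^n$ this
gives the optimal order $\sqrt{n-d+1}$ for all $1\le d\le n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Denote by $C^A(\T^n)$ the polydisc algebra, the space of continuous functions on
$\T^n$ with spectrum in $\N_0^n$. A family $\xi=(\xi_\alpha)_{\alpha\in\N_0^n}$
is an $\ell_1$-multiplier of this space if
$M_\xi f=(\xi_\alpha\widehat f(\alpha))_\alpha$ defines a bounded operator into
$\ell_1$. For $n=1$ these are exactly the square summable families, by a theorem
of Paley \cite{Paley}, and Kislyakov \cite{Kisl} proved the same for $n=2$ (see
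also \cite{Bourgain}). For arbitrary $n,d\in\N$, let $K(n,d)$ be the least
constant such that, for all multipliers $\xi$,
\begin{equation}\label{K}
\Big(\sum_{\alpha_1,\dots,\alpha_n\le d}|\xi_\alpha|^2\Big)^{1/2}
\le K(n,d)\,\big\|M_\xi\colon C^A(\T^n)\to\ell_1\big\|\,.
\end{equation}
In this notation \cite[Theorem~6]{Kisl} reads as follows.

\begin{Theo}[Kislyakov]\label{Kisl}
There is $C>0$ such that $K(n,d)\le C\sqrt{n\log(1+dn)}$ for all $n,d\in\N$.
\end{Theo}

The same question makes sense for any set $\Gamma$ of characters of a compact
abelian group $G$. Write $C_\Gamma$ for the continuous functions on $G$ with
spectrum in $\Gamma$. Throughout the paper
\[
1\le p<2,\qquad \frac1r=\frac1p-\frac12,\qquad r\le q<\infty,
\]
and $\kappa_{p,q}(\Gamma)$ is the least constant such that, for all finitely
supported $\xi$,
\[
\|\xi\|_q\le\kappa_{p,q}(\Gamma)\,\big\|M_\xi\colon C_\Gamma\to\ell_p(\Gamma)\big\|\,.
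\]
Defant, Masty{\l}o and P\'erez Hern\'andez \cite[Theorem~4.4]{DMP} proved that
if $C_\Gamma$ $\lambda$-embeds into $\ell_\infty^N$, and $F$ is
$\mathbb C^\Gamma$ with a norm of cotype $2$ constant $C_2(F)$ (translation
invariant, see Remark~\ref{inv}), then
\begin{equation}\label{DMP}
\sup_{\|a\|_2\le1}\|a\xi\|_F\le e^2\lambda\,C_2(F)\sqrt{1+\log N}\,
\big\|M_\xi\colon C_\Gamma\to F\big\|\,.
\end{equation}
For trigonometric polynomials of degree at most $m$ in $n$ variables they
deduced $\kappa_{p,r}\le C\sqrt{n\log(1+m)}$, which contains
Theorem~\ref{Kisl}, and they conjectured a further estimate for a larger value
of $q$ \cite[Conjecture~4.6]{DMP}.

As shown in \cite{DMP}, the factor $\sqrt{n\log(1+m)}$ is the one that random
polynomials give through the Kahane--Salem--Zygmund inequality. In one and two
variables its logarithm is superfluous, so one may suspect that the truth is
$\sqrt n$, the value forced by linear polynomials. Our main results show that
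the whole factor is needed, even for degrees which are doubly exponential in $n$.

\begin{Theo}\label{main1}
There are absolute constants $c,C>0$ such that, for all $n,d\in\N$,
\[
c\,\sqrt{n\min\{\log(1+dn),\,2^{n/8}\}}\;\le\;K(n,d)\;\le\;C\sqrt{n\log(1+dn)}\,.
\]
The upper estimate remains true if the restriction $\alpha_1\le d$ is dropped
from \eqref{K}.
\end{Theo}

\begin{Theo}\label{main2}
Let $C_\Gamma$ be the space of $m$-homogeneous analytic polynomials on $\T^n$,
or of analytic polynomials of degree at most $m$, or of trigonometric
polynomials of degree at most $m$. Put $\sigma=\min\{r/2,m\}$. If
$\log(1+m)\le 2^{n/(8\lceil r/2\rceil)}$, then
\[
c_p\,\big(n\log(1+m)\big)^{\sigma/q}\le\kappa_{p,q}(\Gamma)
\le C\,\big(n\log(1+m)\big)^{\sigma/q},
\]
where $C$ is absolute and $c_p>0$ depends only on $p$.
\end{Theo}

Paley's theorem shows that some restriction on the degree is necessary. We do
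not determine the order of $K(n,d)$ for $n$ fixed and $d\to\infty$. In
particular, we do not decide whether Paley's theorem holds in every dimension,
but Theorem~\ref{main1} shows that its constant would have to grow at least
exponentially.

In Section~\ref{sec:up} we improve \eqref{DMP}. Theorem~\ref{groups} replaces
$C_2(F)$ by a smaller quantity, which is at most $2/\sqrt\pi$ for every lattice,
and it replaces the embedding by a truncation property that infinite sets may
also have. Section~\ref{sec:low} contains the constructions behind the lower
estimates. The central one, Lemma~\ref{switch}, produces a coset in $\Z^n$ which
meets $\N_0^n$ in a large lacunary set and in nothing else. The closest
precedent we know comes from integer programming: Averkov, Keil and Weltge
\cite{AKW} showed that the lattice points of the standard simplex in $\Z^d$ can
be cut out by $O(\log d)$ linear inequalities with real coefficients. The same
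exponential phenomenon appears here, but we need integer data of optimal size.

In Section~\ref{sec:app} we prove Theorems~\ref{main1} and~\ref{main2}, settle
the conjecture from \cite{DMP}, and treat Boolean cubes, where the answer needs
no restriction on the parameters.

\section{Preliminaries}

\noindent{\bf Normed spaces.}
Scalars are complex. A normed space \emph{over} a set $\Gamma$ is the space $F$
of finitely supported families $x=(x_\gamma)_{\gamma\in\Gamma}$ with some norm.
It is a \emph{lattice} if $|x|\le|y|$ implies $\|x\|_F\le\|y\|_F$. Let
$g=(g_\gamma)$ be independent standard complex Gaussian variables, so that
$\mathbb P(|g_\gamma|>t)=e^{-t^2}$. We denote by $\rho(F)\in[1,\infty]$ the
least constant such that
\[
\|x\|_F\le\rho(F)\,\big(\E\|gx\|_F^2\big)^{1/2},\qquad x\in F,
\]
products being taken coordinatewise. The cotype constant $C_2(F)$ is the least
constant with $\sum\|x_i\|^2\le C_2(F)^2\,\E\|\sum\eps_ix_i\|^2$ for all finite
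families in $F$, where the $\eps_i$ are independent random signs. A space
$\lambda$-embeds into another if there is an injective operator $I$ between them
with $\|I\|\|I^{-1}\|\le\lambda$.

\medskip
\noindent{\bf Compact abelian groups.}
All groups carry their normalized Haar measure, and $\Gamma\subset\widehat G$ is
nonempty. A normed space $F$ over $\Gamma$ is \emph{translation invariant} if
$\|(\gamma(y)x_\gamma)_\gamma\|_F=\|x\|_F$ for all $y\in G$. For finitely
supported $\xi$ we consider $M_\xi\colon C_\Gamma\to F$ and the diagonal
operator $D_\xi\colon\ell_2(\Gamma)\to F$, $a\mapsto a\xi$. Convolution with an
approximate identity shows that $\|M_\xi f\|_F\le\|M_\xi\|\|f\|_\infty$ for all
$f\in L_\infty(G)$ with spectrum in $\Gamma$. For the $\ell_p$-norm we have
$\|D_\xi\|=\|\xi\|_r$ and $\|\xi\|_\infty\le\|M_\xi\|$. Since
$\|\xi\|_q\le\|\xi\|_r^{r/q}\|\xi\|_\infty^{1-r/q}$, it follows that
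\begin{equation}\label{elem}
1\le\kappa_{p,q}(\Gamma)\le\min\big\{\kappa_{p,r}(\Gamma)^{r/q},\,|\Gamma|^{1/q}\big\}\,.
\end{equation}
Restricting a Fourier series to a coset of a subgroup of $\widehat G$ does not
increase the sup norm, since it is convolution with a character times the Haar
measure of the annihilator of the subgroup.

\medskip
\noindent{\bf Polynomials.}
Put $|\alpha|=\sum_j|\alpha_j|$. The three spaces in Theorem~\ref{main2}
correspond to the sets $\Lambda^=(m,n)\subset\Lambda^\le(m,n)\subset T(m,n)$,
where $T(m,n)=\{\alpha\in\Z^n:|\alpha|\le m\}$, and the first two consist of the
$\alpha\in\N_0^n$ with $|\alpha|=m$ and $|\alpha|\le m$, respectively. By
Bernstein's inequality (see \cite[Corollary~5.2.3]{QQ}),
\begin{equation}\label{bern}
C_{T(m,n)}\ \text{ $2$-embeds into }\ \ell_\infty^N,\qquad N=(1+20m)^n .
\end{equation}
We call a finite set $\Sigma\subset\Z^n$ \emph{dissociate} if the sums
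$\sum_{\alpha\in\Sigma}\nu_\alpha\alpha$ with $\nu\in\{0,\pm1\}^\Sigma$ are
pairwise distinct. In this case, for any $\omega\in\T^\Sigma$, the Riesz product
$R_\omega(z)=\prod_{\alpha\in\Sigma}(1+\re(\omega_\alpha z^{-\alpha}))$ satisfies
\begin{equation}\label{riesz}
\|R_\omega\|_1=1,\qquad
\int_{\T^n}z^\alpha R_\omega(z)\,dz=\frac{\omega_\alpha}2\quad(\alpha\in\Sigma).
\end{equation}
Finally, a function $u$ of degree at most $k$ on a Boolean cube satisfies
Bonami's inequality $\|u\|_4\le3^{k/2}\|u\|_2$ \cite{Bonami}. By H\"older's
inequality this gives
\begin{equation}\label{bonami}
\|u\|_2\le3^k\|u\|_1\,.
\end{equation}

\section{Upper estimates for compact abelian groups}\label{sec:up}

Let $\lambda,N\ge1$. We say that $\Gamma\subset\widehat G$ admits
\emph{$(\lambda,N)$-truncation} if, for every trigonometric polynomial
$f\in C_\Gamma$ and every $t>0$, there is $f_t\in L_\infty(G)$ with spectrum in
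$\Gamma$ such that
\[
\|f_t\|_\infty\le\lambda t,\qquad \|f-f_t\|_2\le N\,\big\|(|f|-t)_+\big\|_2\,.
\]
This is $K$-closedness in the couple $(L_2,L_\infty)$, with its two constants
kept apart. Truncating random polynomials is an idea of de~Leeuw, Kahane and
Katznelson \cite{LKK}, which Kislyakov \cite{Kisl} adapted to analytic
functions. The point of the next theorem is that $N$ enters only through its
logarithm.

\begin{Theo}\label{groups}
Let $\Gamma$ admit $(\lambda,N)$-truncation, and let $F$ be a normed space over
$\Gamma$ with $\rho=\rho(F)<\infty$. Then, for every finitely supported $\xi$,
\[
\sup_{\|a\|_2\le1}\|a\xi\|_F\le3\lambda\rho\sqrt{\log(2\rho N)}\,
\big\|M_\xi\colon C_\Gamma\to F\big\|\,.
\]
If $F$ is a lattice, the factor on the right is at most $4\lambda\sqrt{1+\log N}$.
\end{Theo}

\begin{proof}
Writing $f=f_t+(f-f_t)$, we get for every polynomial $f\in C_\Gamma$ and $t>0$
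\begin{equation}\label{split}
\|M_\xi f\|_F\le\lambda t\,\|M_\xi\|+N\,\|D_\xi\|\,\big\|(|f|-t)_+\big\|_2\,.
\end{equation}
Let $a$ be finitely supported with $\|a\|_2=1$, and take
$f=\sum g_\gamma a_\gamma\gamma$. At each point of $G$ the value of $f$ is a
standard complex Gaussian variable, so
\[
\E\big\|(|f|-t)_+\big\|_2^2=\int_0^\infty2u\,e^{-(t+u)^2}\,du\le e^{-t^2}.
\]
By \eqref{split} and the definition of $\rho$, after taking the supremum over $a$,
\[
\|D_\xi\|\le\rho\lambda t\,\|M_\xi\|+\rho Ne^{-t^2/2}\,\|D_\xi\|\,.
\]
For $t=\sqrt{2\log(2\rho N)}$ the last term equals $\|D_\xi\|/2$, which is
finite, and the first assertion follows. In a lattice, Jensen's inequality gives
$\E\|gx\|_F=\E\||g|x\|_F\ge\frac{\sqrt\pi}{2}\|x\|_F$. Hence
$\rho\le2/\sqrt\pi$, which yields the second assertion.
\end{proof}

Here are three sources of the truncation property.

\begin{Prop}\label{trunc}
Let $\Gamma\subset\widehat G$.
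\begin{itemize}
\item[\rm(i)] If $C_\Gamma$ $\lambda$-embeds into $\ell_\infty^N$, then $\Gamma$
admits $(\lambda,N)$-truncation.
\item[\rm(ii)] Under the same assumption, the set $\N_0\times\Gamma$ of
characters of $\T\times G$ admits $(\lambda,2N)$-truncation.
\item[\rm(iii)] If $A\ge1$ and $\|u\|_2\le A\|u\|_1$ for all polynomials $u$ with
spectrum in $\widehat G\setminus\Gamma$, then $\Gamma$ admits
$(1,3A)$-truncation.
\end{itemize}
\end{Prop}

\begin{proof}
In each case fix $f$ and $t$, and put $\delta=\|(|f|-t)_+\|_2$.

(i) By the Hahn--Banach theorem there are measures $\mu_1,\dots,\mu_N$ of norm at
most $\lambda$ with $\|u\|_\infty\le\max_i|\int u\,d\mu_i|$ for $u\in C_\Gamma$.
Applied to the translate of $f$ by $x\in G$, this gives
\[
\|f\|_\infty\le\lambda t+\sum_{i=1}^N\int_G\big(|f(xy)|-t\big)_+\,d|\mu_i|(y).
\]
Integration in $x$ gives the first of the two inequalities
\begin{equation}\label{two}
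\|f\|_\infty\le\lambda(t+N\delta),\qquad \|f\|_2\le t+N\delta,
\end{equation}
and the second is obvious. Hence $f_t=tf/(t+N\delta)$ has the required properties.

(ii) For $z\in\T$ let $\delta(z)=\|(|f(z,\cdot)|-t)_+\|_{L_2(G)}$. Choose
$\varphi\in H_2(\T)$ with real mean and $\re\varphi(z)=N\delta(z)/t$. Then
$\|\varphi\|_2\le2N\delta/t$ and $1/(1+\varphi)\in H_\infty(\T)$, so
$f_t=f/(1+\varphi)$ has spectrum in $\N_0\times\Gamma$. By \eqref{two}, applied
to $f(z,\cdot)$, we have $\|f_t(z,\cdot)\|_\infty\le\lambda t$ and
$\|f_t(z,\cdot)\|_2\le t$ for almost all $z$. Therefore
$\|f-f_t\|_2=\|\varphi f_t\|_2\le2N\delta$.

(iii) Write $f=b+w$ with $|b|\le t$ and $|w|=(|f|-t)_+$. On polynomials with
spectrum outside $\Gamma$, the functional $u\mapsto\int u\overline w$ has norm at
most $A\delta$ with respect to $\|\cdot\|_1$. So there is $v\in L_\infty(G)$
with $\|v\|_\infty\le A\delta$ and $\widehat v=\widehat w$ outside $\Gamma$.
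Then $b+v$ has spectrum in $\Gamma$ and is bounded by $t+A\delta$. The function
$f_t=t(b+v)/(t+A\delta)$ is bounded by $t$, and
\[
\|f-f_t\|_2\le\|w\|_2+\|v\|_2+\|b+v-f_t\|_2\le3A\delta\,.\qedhere
\]
\end{proof}

We can now compare with \eqref{DMP}.

\begin{Coro}\label{embed}
Let $C_\Gamma$ $\lambda$-embed into $\ell_\infty^N$. If $F$ is a lattice, then
\eqref{DMP} holds with $4$ in place of $e^2C_2(F)$. If $F$ is translation
invariant, then $\rho(F)\le C_2(F)$, and \eqref{DMP} holds with $4\rho(F)$ in
place of $e^2C_2(F)$.
\end{Coro}

\begin{proof}
The first assertion follows from Theorem~\ref{groups} and
Proposition~\ref{trunc}(i). For the second, fix $x\in F$ and let
$X_1,X_2,\dots$ be independent copies of $(\omega\gamma(y)x_\gamma)_\gamma$,
where $(\omega,y)$ is uniformly distributed on $\T\times G$. These vectors are
symmetric, have norm $\|x\|_F$, and have the same real covariance as $gx$.
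By the central limit theorem (fourth moments being bounded),
\[
\|x\|_F^2\le C_2(F)^2\,\E\Big\|\frac1{\sqrt k}\sum_{i\le k}X_i\Big\|_F^2
\longrightarrow C_2(F)^2\,\E\|gx\|_F^2\,.
\]
Thus $\rho(F)\le C_2(F)$. By John's theorem
$C_2(F)\le\sqrt{|\Gamma|}\le\sqrt N$, and it remains to note that
$3\sqrt{\log(2N^{3/2})}\le4\sqrt{1+\log N}$.
\end{proof}

\begin{Rema}\label{inv}
Translation invariance is not stated in \cite[Theorem~4.4]{DMP}, but the proof
uses it and it cannot be omitted. For finite $G$, $\Gamma=\widehat G$, $\xi=1$
and the Hilbertian norm $\|x\|_F^2=\|x\|_2^2+|\sum x_\gamma|^2$, we have
$\|M_\xi\|\le\sqrt2$ and $\|D_\xi\|\ge\sqrt{|G|}$.
\end{Rema}

\section{Lower estimates}\label{sec:low}

We look for large sets $\Sigma\subset\N_0^n$ such that
\begin{equation}\label{sidon}
\sum_{\alpha\in\Sigma}|\widehat f(\alpha)|\le2\,\|f\|_\infty
\qquad\text{for all } f\in C^A(\T^n).
\end{equation}
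If $\Sigma$ is dissociate, \eqref{riesz} gives this inequality for functions
with spectrum in $\Sigma$. The difficulty is to have it for all analytic
functions. It does hold if $\Sigma$ is dissociate and $\Sigma=H\cap\N_0^n$ for a
coset $H$ of a subgroup of $\Z^n$, because we may first restrict the Fourier
series of $f$ to $H$.

\subsection{An arithmetic construction}

\begin{Prop}\label{section}
For all $m,n\in\N$ there is a coset $H\subset\Z^n$, on which the sum of the
coordinates has a constant value $m_0\le m$, such that $\Sigma=H\cap\N_0^n$ is
dissociate and
\[
|\Sigma|\ge\frac n{24}\,\min\{\log(1+m),\,2^{n/8}\}\,.
\]
\end{Prop}

The proof rests on the next lemma. It encodes exponentiation by repeated
squaring in linear conditions on nonnegative integers, each binary choice being
made by a ``big-$M$'' constraint as in integer programming.

\begin{Lemm}\label{switch}
For $k\in\N_0$ and $w\in\N$ there is a coset $H\subset\Z^{4k+2w}$, on which the
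sum of the coordinates is a constant not exceeding $2\cdot3^{2^k}$, such that
$H\cap\N_0^{4k+2w}$ is a dissociate set with $2^kw$ elements.
\end{Lemm}

\begin{proof}
For $0\le l\le k$ put $B_l=3^{2^l}$. Let $w_l=2$ for $l<k$, and $w_k=w$. Denote
the coordinates of $\Z^{4k+2w}$ by $a_{l,j},b_{l,j}$, where $0\le l\le k$ and
$1\le j\le w_l$. Let $H$ be the set of integer solutions of
\begin{align}
&a_{l,j}+b_{l,j}\equiv0\pmod{B_l}\ \text{ for all }j,
&&\sum_j(a_{l,j}+b_{l,j})=B_l\quad(0\le l\le k),\label{c1}\\
&\sum_ja_{0,j}=1,
&&\sum_ja_{l+1,j}=a_{l,1}+B_l\,a_{l,2}\quad(0\le l<k).\label{c2}
\end{align}
We shall see that $H$ is nonempty, so it is a coset. The sum of the coordinates
on $H$ is $B_0+\dots+B_k\le2B_k$.

Consider a nonnegative solution. By \eqref{c1}, for each $l$ there is exactly
one index $j_l$ with $a_{l,j_l}+b_{l,j_l}=B_l$, and $a_{l,j}=b_{l,j}=0$ for
$j\ne j_l$. With $x_l=a_{l,j_l}$, condition \eqref{c2} becomes $x_0=1$ and
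$x_{l+1}=B_l^{\,j_l-1}x_l$, that is,
\[
x_l=3^{\,i_l},\qquad i_l=\sum_{u<l}(j_u-1)2^u .
\]
So the solution is determined by $(j_0,\dots,j_k)$. Conversely, every choice of
these indices gives a nonnegative solution, because $i_l<2^l$ and hence
$b_{l,j_l}=B_l-x_l\ge0$. There are thus $2^kw$ nonnegative solutions.

The projection onto the coordinates $(a_{k,1},\dots,a_{k,w})$ is a homomorphism
which maps these solutions bijectively onto
\[
\{3^ie_j:\ 0\le i<2^k,\ 1\le j\le w\}\subset\Z^w .
\]
This set is dissociate, by uniqueness of ternary expansions with digits
$0,\pm1$. Hence so is the set of nonnegative solutions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{section}]
If $m\le5$ or $n\le3$, take $H=\{\alpha:\sum\alpha_j=1\}$, for which
$\Sigma=\{e_1,\dots,e_n\}$. Otherwise let $w=\lfloor n/4\rfloor\ge n/8$, and let
$k\ge0$ be the largest integer with $k\le n/8$ and $2\cdot3^{2^k}\le m$. Then
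$4k+2w\le n$, and we use Lemma~\ref{switch}, setting the remaining coordinates
equal to zero. By maximality, either $2^{k+1}>2^{n/8}$, or
$1+m\le2\cdot9^{2^k}\le e^{3\cdot2^k}$. In both cases
$2^k\ge\frac13\min\{\log(1+m),2^{n/8}\}$.
\end{proof}

\subsection{A probabilistic construction}

The logarithm in Theorem~\ref{Kisl} also contains the dimension. To see that
this is necessary even for $d=1$, we adapt the argument of Erd\H{o}s and R\'enyi
\cite{ER} for the coin weighing problem.

\begin{Prop}\label{cube}
For every sufficiently large $k$ there is a set $\Sigma\subset\{0,1\}^{2k}$ with
$L=\lfloor\frac15k\log k\rfloor$ elements which satisfies \eqref{sidon} with
$n=2k$.
\end{Prop}

\begin{proof}
Choose $\beta_1,\dots,\beta_L\in\{0,1\}^k$ independently and uniformly. Let
$\nu\in\{0,\pm1\}^L$ have sum $1$ and $2j+1\ge3$ nonzero entries. The
coordinates of $\sum\nu_i\beta_i$ are independent, and each is distributed as a
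binomial variable with parameters $(2j+1,\frac12)$, minus $j$. So each lies in
$\{0,1\}$ with probability
\[
2\binom{2j+2}{j+1}4^{-j-1}\le\min\Big\{\frac34,\frac2{\sqrt j}\Big\}\,.
\]
Treating $j\le\sqrt k$ and $j>\sqrt k$ separately, we see that the probability
that $\sum\nu_i\beta_i\in\{0,1\}^k$ for some such $\nu$ is at most
\[
(2L+1)^{2\sqrt k+1}(3/4)^k+3^L\big(2k^{-1/4}\big)^k .
\]
This tends to $0$, since $\frac15\log3<\frac14$. Fix a choice for which there is
no such $\nu$. The $\beta_i$ are then distinct: if, say, $\beta_1=\beta_2$, then
$\beta_1-\beta_2+\beta_3\in\{0,1\}^k$.

Let $\Sigma$ consist of the points $\alpha_i=(\beta_i,\mathbf 1-\beta_i)$. If
$\nu\in\{0,\pm1\}^L$ has sum $1$, then
$\sum\nu_i\alpha_i=(\beta,\mathbf 1-\beta)$ with $\beta=\sum\nu_i\beta_i$, and
this point lies in $\N_0^{2k}$ only if $\nu$ is a unit vector. For
$\omega\in\T^L$ put
\[
R(z)=\int_\T\overline u\,\prod_{i=1}^L\big(1+\re(u\,\omega_iz^{-\alpha_i})\big)\,du
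=\sum_{\substack{\nu\in\{0,\pm1\}^L\\ \sum\nu_i=1}}
2^{-|\nu|}\,\omega^\nu z^{-\sum\nu_i\alpha_i}.
\]
Then $\|R\|_1\le1$, because for fixed $u$ the product is nonnegative, and its
mean over $(u,z)$ is $1$. Indeed, a further contribution to the mean would come
from some $\nu\ne0$ with $\sum\nu_i=0$ and $\sum\nu_i\alpha_i=0$. Such a $\nu$
has at least four nonzero entries, as the $\alpha_i$ are distinct, and replacing
an entry $-1$ by $0$ would give a vector excluded above.

For $f\in C^A(\T^{2k})$ we have
$\int fR=\frac12\sum_i\omega_i\widehat f(\alpha_i)$, and a suitable choice of
$\omega$ gives \eqref{sidon}.
\end{proof}

\subsection{From $\ell_1$ to $\ell_p$}

Write $[L]=\{1,\dots,L\}$. We say that $\Gamma$ contains an \emph{$(h,L)$-grid}
if there are distinct characters $\gamma_{\mathbf i}\in\Gamma$,
$\mathbf i\in[L]^h$, such that
\begin{equation}\label{grid}
\Big|\sum_{\mathbf i\in[L]^h}\widehat f(\gamma_{\mathbf i})\,
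\eps^1_{i_1}\cdots\eps^h_{i_h}\Big|\le2^h\|f\|_\infty
\end{equation}
for all $f\in C_\Gamma$ and all $\eps^1,\dots,\eps^h\in\{-1,1\}^L$. The next
lemma follows Blei's method of combinatorial dimension \cite{Blei}, with the
random sets of Blei and K\"orner \cite{BK}.

\begin{Lemm}\label{blei}
Let $1\le\sigma\le r/2$ and $h=\lceil\sigma\rceil$. If $\Gamma$ contains an
$(h,L)$-grid, then $\kappa_{p,q}(\Gamma)\ge c_\sigma L^{\sigma/q}$, where
$c_\sigma>0$ depends only on $\sigma$.
\end{Lemm}

\begin{proof}
We first find $\tau=\tau(\sigma)\ge1$ and $A\subset[L]^h$ with
$|A|\ge L^\sigma/2$ such that
\begin{equation}\label{sparse}
|A\cap(E_1\times\dots\times E_h)|\le\tau j^\sigma
\qquad\text{whenever } |E_1|=\dots=|E_h|=j .
\end{equation}
If $\sigma=h$, take $A=[L]^h$. Otherwise select each point of $[L]^h$
independently with probability $L^{\sigma-h}$. By the Paley--Zygmund inequality,
$|A|\ge L^\sigma/2$ with probability at least $1/8$. The left side of
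\eqref{sparse} is a binomial variable $X$ with mean $j^\sigma(j/L)^{h-\sigma}$,
and $\mathbb P(X\ge x)\le(e\,\E X/x)^x$. For $\tau\ge\max\{e,h/(h-\sigma)\}$
this gives
\[
\mathbb P(X\ge\tau j^\sigma)\le(e/\tau)^{\tau j}(j/L)^{hj}.
\]
There are at most $(eL/j)^{hj}$ choices of $E_1,\dots,E_h$. So \eqref{sparse}
fails with probability at most $\sum_{j\ge1}(e^h(e/\tau)^\tau)^j$, which is less
than $1/8$ for large $\tau$.

Let $\xi$ be the indicator function of $\{\gamma_{\mathbf i}:\mathbf i\in A\}$.
Since $\|\xi\|_q=|A|^{1/q}$, it suffices to bound $\|M_\xi\|$ in terms of
$\sigma$. Take $f\in C_\Gamma$ with $\|f\|_\infty\le1$, and put
\[
a_{\mathbf i}=\widehat f(\gamma_{\mathbf i}),\qquad
b_l(i)=\Big(\sum_{\mathbf i:\,i_l=i}|a_{\mathbf i}|^2\Big)^{1/2}.
\]
Complex numbers satisfy $\sum|z_i|\le2\max_\eps|\sum\eps_iz_i|$. So
\eqref{bonami} and \eqref{grid} give Littlewood's mixed inequality
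\[
\sum_{i}b_l(i)\le3^{h-1}\,\E\sum_i\Big|\sum_{\mathbf i:\,i_l=i}a_{\mathbf i}
\prod_{l'\ne l}\eps^{l'}_{i_{l'}}\Big|\le6^h,\qquad 1\le l\le h.
\]
Property \eqref{sparse} is unaffected by permuting each factor $[L]$, so we may
assume that every $b_l$ is nonincreasing. For $u\in\N_0$ with $2^u\le L$, let
$A_u$ be the set of $\mathbf i\in A$ with $2^u\le\max_li_l<2^{u+1}$. Then
\[
|A_u|\le\tau\,2^{(u+1)\sigma},\qquad
\|a\|_{\ell_2(A_u)}\le2^{u/2}\sum_{l=1}^hb_l(2^u).
\]
By H\"older's inequality and $\sigma/r\le1/2$,
\[
\|a\|_{\ell_p(A)}\le\sum_u|A_u|^{1/r}\|a\|_{\ell_2(A_u)}
\le\sqrt{2\tau}\sum_{l=1}^h\sum_u2^ub_l(2^u)\le2h\,6^h\sqrt{2\tau}\,.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Multipliers of the polydisc algebra}

\begin{proof}[Proof of Theorem~\ref{main1}]
Upper bound: By \eqref{bern} and Proposition~\ref{trunc}(ii), the set
$\N_0\times\{0,\dots,d\}^{n-1}$ admits $(2,\,2(1+20dn)^n)$-truncation. Apply
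Theorem~\ref{groups}, with the $\ell_1$-norm, to the restrictions of $\xi$ to
the finite subsets of this set.

Lower bound: If $\Sigma\subset\{0,\dots,d\}^n$ satisfies \eqref{sidon}, then its
indicator function shows that $K(n,d)^2\ge|\Sigma|/4$.
Proposition~\ref{section} with $m=d$ therefore gives
\[
K(n,d)^2\ge\frac n{96}\min\{\log(1+d),\,2^{n/8}\}\,.
\]
Proposition~\ref{cube} with $k=\lfloor n/2\rfloor$, together with $K(n,d)\ge1$
for small $n$, gives $K(n,d)^2\ge c\,n\log(1+n)$. Add the two estimates and use
$\log(1+dn)\le\log(1+d)+\log(1+n)$.
\end{proof}

In \cite{DMP}, Kislyakov's theorem is stated as a growth condition on a single
multiplier in infinitely many variables. It is optimal in that form as well.

\begin{Coro}
Let $W(n,d)>0$ be such that every $\ell_1$-multiplier $\xi$ of $C^A(\T^\infty)$
satisfies
\[
\sup_{n,d}\frac1{W(n,d)}\Big(\sum_{\alpha\in\{0,\dots,d\}^n}|\xi_\alpha|^2\Big)^{1/2}<\infty .
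\]
Then there is $c>0$ such that $W(n,d)\ge c\sqrt{n\log(1+dn)}$ whenever
$\log(1+dn)\le2^{n/8}$.
\end{Coro}

\begin{proof}
A multiplier of $C^A(\T^n)$, extended by zero, is a multiplier of
$C^A(\T^\infty)$ with the same norm. So the uniform boundedness principle, on
the Banach space of all multipliers, gives $\sup_{n,d}K(n,d)/W(n,d)<\infty$.
\end{proof}

\subsection{Multipliers of polynomials on the torus}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $D=n\log(1+m)$.

Upper bound: Corollary~\ref{embed} and \eqref{bern} give
$\kappa_{p,r}(\Gamma)\le C\sqrt D$, as in \cite[Corollary~4.5]{DMP}. Also
$|\Gamma|\le(2n+1)^m\le(5D)^m$. Now use the first bound in \eqref{elem} if
$m\ge r/2$, and the second otherwise.

Lower bound: Let $h=\lceil\sigma\rceil\le\min\{m,\lceil r/2\rceil\}$. If
$n\le h$, then $D\le2h$ and \eqref{elem} suffices. Otherwise put
\[
n'=\lfloor(n-1)/h\rfloor\ge1,\qquad m'=\lfloor m/h\rfloor\ge1,
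\]
and let $H\subset\Z^{n'}$, $m_0\le m'$ and $\Sigma$ be given by
Proposition~\ref{section}. We have $n'\ge\max\{n/h-1,\,n/(2h)\}$ and
$1+m\le h(1+m')\le(1+m')^h$. With the hypothesis on $m$, it follows that
\[
|\Sigma|\ge\frac n{48h}\min\Big\{\frac{\log(1+m)}h,\,\frac{2^{n/(8h)}}2\Big\}
\ge\frac D{96h^2}\,.
\]
Let $\beta=(m-hm_0,0,\dots,0)\in\N_0^{n-hn'}$. The coordinates of every point of
the coset $H^h\times\{\beta\}\subset\Z^n$ add up to $m$, so such a point belongs
to $T(m,n)$ only if it is nonnegative. Hence this coset meets each of the three
sets $\Gamma$ exactly in $\Sigma^h\times\{\beta\}$.

Given $f\in C_\Gamma$, restrict its Fourier series to the coset, set the last
$n-hn'$ variables equal to $1$, and integrate against
$R_{\eps^1}\otimes\dots\otimes R_{\eps^h}$. By \eqref{riesz} we obtain
\eqref{grid}. So $\Gamma$ contains an $(h,|\Sigma|)$-grid, and Lemma~\ref{blei}
applies. For fixed $p$, only finitely many values of $\sigma$ occur.
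\end{proof}

Let $m\ge2$, $1\le p\le\frac{2m}{m+1}$ and
$\frac1s=\frac m{m-1}\big(\frac1p-\frac{m+1}{2m}\big)$. Conjecture~4.6 of
\cite{DMP} states that
\[
\kappa_{p,s}\big(\Lambda^\le(m,n)\big)\le C^{m/s}\big(n\log(1+20m)\big)^{1/s}.
\]
For $p=1$ this is \cite[Corollary~4.5]{DMP}, and for $p=\frac{2m}{m+1}$ it is the
trivial bound $\|\xi\|_\infty\le\|M_\xi\|$. These are the only cases in which it
holds.

\begin{Coro}
Let $m\ge2$ and $1<p<\frac{2m}{m+1}$. For all sufficiently large $n$, the
constant $\kappa_{p,s}(\Lambda^\le(m,n))$ is comparable to
$(n\log(1+m))^{r/(2s)}$, up to factors depending only on $p$. Since $r>2$, the
conjecture fails for all these $m$ and $p$.
\end{Coro}

\begin{proof}
Here $1<r/2<m$ and $\frac1s=\frac1{m-1}\big(\frac mr-\frac12\big)$, so
$r<s<\infty$. Apply Theorem~\ref{main2} with $q=s$.
\end{proof}

\begin{Rema}
For $q=r$, Theorem~\ref{main2} shows that the power of the logarithm in
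\cite[Corollary~4.5]{DMP} cannot be lowered for any $p<2$. Thus
\cite[Corollary~5.7]{DMP}, which has a smaller power, must be read with the
$\ell_1$-multiplier norm on its right side, as in its proof.
\end{Rema}

\begin{Rema}
The exponential term in Proposition~\ref{section} can only be improved in its
base. Let $H$ be a coset of $H_0\subset\Z^n$. If $H\cap\N_0^n$ has more than
$3^n$ points, two of them are congruent modulo $3H_0$. They are the ends of a
four-term arithmetic progression in $H\cap\N_0^n$, so this set is not
dissociate. In particular, the construction cannot decide the problem in a fixed
dimension.
\end{Rema}

\subsection{Multipliers on Boolean cubes}

Let $B(d,n)$ be the set of Walsh characters $x^S=\prod_{i\in S}x_i$ of
$\{-1,1\}^n$ with $|S|\le d$. According to \cite[Theorem~6.5]{DMP},
\[
\kappa_{p,r}(B(d,n))\le C(1+\sqrt2)^d\sqrt{n\log(1+d)},\qquad
\kappa_{p,r}(B(n,n))\le C\sqrt n\,.
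\]
(Functions there are real valued, which changes $\|M_\xi\|$ by at most a factor
$2$.) The true order is governed by $n-d$.

\begin{Theo}
Let $1\le d\le n$. For every lattice $F$ over $B(d,n)$ and every $\xi$,
\[
\sup_{\|a\|_2\le1}\|a\xi\|_F\le6\sqrt{n-d+1}\,
\big\|M_\xi\colon C_{B(d,n)}\to F\big\|\,.
\]
Moreover, with $\sigma=\min\{r/2,d\}$ and constants depending only on $p$,
\[
c_p\,(n-d+1)^{\sigma/q}\le\kappa_{p,q}(B(d,n))\le C_p\,(n-d+1)^{\sigma/q}.
\]
\end{Theo}

\begin{proof}
Upper bounds: If $u$ has spectrum outside $B(d,n)$, then $x_1\cdots x_n\,u$ has
degree at most $n-d$. By \eqref{bonami} and Proposition~\ref{trunc}(iii), the
set $B(d,n)$ admits $(1,3^{n-d+1})$-truncation, and Theorem~\ref{groups} gives
the first assertion. By \eqref{elem} this bounds $\kappa_{p,q}$ as claimed when
$d\ge r/2$. For $d<r/2$ use \eqref{elem} with
$|B(d,n)|\le(n+1)^d\le(d+1)^d(n-d+1)^d$.

Lower bound: Let $h=\lceil\sigma\rceil\le d$ and $L=\lceil(n-d+1)/h\rceil$. Since
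$d-h+hL\le n$, there are disjoint sets $S_0,I_1,\dots,I_h\subset[n]$ with
$|S_0|=d-h$ and $|I_l|=L$. The characters $x^S$ for which
\[
S_0\subset S\subset S_0\cup I_1\cup\dots\cup I_h
\quad\text{and}\quad |S\cap I_l|\text{ is odd for every }l
\]
form a coset. Such a character lies in $B(d,n)$ exactly when $|S\cap I_l|=1$ for
every $l$. So the restriction of $f\in C_{B(d,n)}$ to this coset is $x^{S_0}$
times an $h$-linear form in the blocks $I_1,\dots,I_h$, and it is bounded by
$\|f\|_\infty$. Hence $B(d,n)$ contains an $(h,L)$-grid, and Lemma~\ref{blei}
completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKW} G.~Averkov, S.~Keil and S.~Weltge, \emph{The relaxation complexity
of the standard simplex is logarithmic}, arXiv:2606.11852 (2026).

\bibitem{Blei} R.~C.~Blei, \emph{Combinatorial dimension and certain norms in
harmonic analysis}, Amer. J. Math. \textbf{106} (1984), 847--887.

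\bibitem{BK} R.~C.~Blei and T.~W.~K\"orner, \emph{Combinatorial dimension and
random sets}, Israel J. Math. \textbf{47} (1984), 65--74.

\bibitem{Bonami} A.~Bonami, \emph{\'Etude des coefficients de Fourier des
fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{Bourgain} J.~Bourgain, \emph{Some results on the bidisc algebra},
Ast\'erisque \textbf{131} (1985), 279--298.

\bibitem{DMP} A.~Defant, M.~Masty{\l}o and A.~P\'erez Hern\'andez,
\emph{Variants of a multiplier theorem of Kislyakov}, arXiv:2107.10131 (2021).

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On two problems of information
theory}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{8} (1963),
229--243.

\bibitem{Kisl} S.~V.~Kislyakov, \emph{Fourier coefficients of boundary values of
functions that are analytic in the disc and bidisc}, Trudy Mat. Inst. Steklov.
\textbf{155} (1981), 77--94.

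\bibitem{LKK} K.~de~Leeuw, J.-P.~Kahane and Y.~Katznelson, \emph{Sur les
coefficients de Fourier des fonctions continues}, C. R. Acad. Sci. Paris
S\'er. A \textbf{285} (1977), 1001--1003.

\bibitem{Paley} R.~E.~A.~C.~Paley, \emph{A note on power series}, J. London
Math. Soc. \textbf{7} (1932), 122--130.

\bibitem{QQ} H.~Queff\'elec and M.~Queff\'elec, \emph{Diophantine Approximation
and Dirichlet Series}, Hindustan Book Agency, New Delhi, 2013.

\end{thebibliography}
\end{document}
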